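\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Kesten's theorem for Invariant Random Subgroups\\ at all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ab\'ert, Glasner and Vir\'ag proved that dividing a group by a nonamenable
invariant random subgroup $H$ increases return probabilities by an exponential
factor.

We prove a version of this for every rate of decay. The gain is at least the
reciprocal of the return probability on a finitely generated subgroup of $H$.
Up to a power, the same holds for subgroups of the normal closure of $H$. In
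continuous time these are inequalities with optimal constants, valid at every
time and at every point. The exponential case recovers both the theorem above
and, for countable groups, the theorem of Bader, Duchesne and L\'ecureux on the
amenable radical. An example shows that the bounds, which hold in probability,
need not hold almost surely for all large times.
\end{abstract}

\section{Introduction}

Throughout, $\Gamma$ is a countable group and $\mu$ is a symmetric probability
measure whose support generates $\Gamma$. For a subgroup $H$, the $\mu$-random
walk projects to the Schreier graph $\Gamma/H$ of right cosets. There it is
back at the root after $n$ steps with probability $\mu^{n}(H)$, where $\mu^n$
is the convolution power. The \textit{spectral radius} is
\[
\rho(\Gamma/H)=\lim_{n\to\infty}\mu^{2n}(H)^{1/2n},
\]
and we write $\rho(\Gamma)$ when $H$ is trivial. We study the ratio
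\[
R_n(H)=\frac{\mu^{2n}(H)}{\mu^{2n}(e)}\geq1 .
\]

Kesten \cite{kesten1,kesten2} showed that for a normal subgroup $H$, this ratio
grows exponentially exactly when $H$ is nonamenable. Ab\'ert, Glasner and
Vir\'ag \cite{agv} extended this to an \emph{invariant random subgroup} (IRS),
that is, a random subgroup with a conjugation invariant law.

\begin{theorem}[Ab\'ert--Glasner--Vir\'ag]\label{agvthm}
Let $\mu$ be uniform on a finite symmetric generating set and let $H$ be an
IRS. Then $\rho(\Gamma/H)=\rho(\Gamma)$ a.s.\ if and only if $H$ is amenable
a.s.
\end{theorem}

The spectral radius does not distinguish one amenable subgroup from another.
We show that the ratio $R_n(H)$ does. Probabilities and expectations over $H$
are denoted by $\Pb_H$ and $\Eb_H$.

\begin{definition}
The \emph{normal closure} of an IRS $H$ is the normal subgroup $N$ generated by
the elements $s$ with $\Pb_H(s\in H)>0$.

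For a finitely generated group $L$, fix a finitely supported symmetric
generating probability measure $\nu$ on $L$ with $\nu(e)>0$, and put
$\Phi_L(x)=\nu^{2\lfloor x\rfloor}(e)$.
\end{definition}

Thus $N$ is the smallest subgroup that contains $H$ a.s. Here is our main
theorem. It needs no moment condition on $\mu$.

\begin{theorem}\label{main}
Let $H$ be an IRS of $\Gamma$ with normal closure $N$, and let $L\leq\Gamma$ be
infinite and finitely generated.\newline
1) Suppose that $H$ contains a conjugate of $L$ a.s. Then for every
$\varepsilon>0$ there is $c>0$ such that for all large $n$,
\[
\Pb_H\left(R_n(H)\geq\frac{c}{\Phi_L(cn)}\right)\geq1-\varepsilon .
\]
2) Suppose only that $L\leq N$. Then there is $c>0$ such that for all large
$n$,
\[
\Pb_H\left(R_n(H)\geq\Phi_L(n)^{-c}\right)\geq c .
\]
\end{theorem}

The rate is optimal for every $L$: for a product measure on $L\times\Gamma'$ we
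have $R_n(L)=1/\Phi_L(n)$. The loss of a power in 2) is necessary. Indeed, a
random coordinate axis in $\Z^d\rtimes\Z/d$ has $R_n\asymp n^{1/2}$ for simple
random walk, while $1/\Phi_N\asymp n^{d/2}$.

Each classical estimate on $\Phi_L$ now gives a theorem of Kesten type.

\begin{corollary}\label{scales}
Let $H$ be an IRS of $\Gamma$ with normal closure $N$.\newline
1) $R_n(H)$ is a.s.\ bounded if and only if $H$ is a.s.\ finite.\newline
2) Suppose that $D(H)=\limsup_n 2\log R_n(H)/\log n$ is a.s.\ finite. Then $N$
is locally virtually nilpotent, and a.s.\ every finitely generated subgroup of
$H$ has growth degree at most $D(H)$.\newline
3) If $\log R_n(H)=o(n^{1/3})$ a.s., then every finitely generated subgroup of
$N$ has subexponential growth.\newline
4) $\log R_n(H)=o(n)$ a.s.\ $\iff$ $H$ is amenable a.s.\ $\iff$ $N$ is
amenable.
\end{corollary}

The first equivalence in 4) is Theorem \ref{agvthm}. The second is the theorem
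of Bader, Duchesne and L\'ecureux \cite{bdl} for countable groups. Neither is
used in our proofs.

In continuous time the constants can be made exact. Let $h_t$ be the law at
time $t$ of the walk that makes $\mu$-steps at rate one. For a symmetric set
$T\subseteq\Gamma$, let $h_t^T$ be the law of the walk that ignores all steps
outside $T$. In the convolution algebra $\ell^1(\Gamma)$,
\[
h_t^T=\exp\bigl(t(\mu|_T-\mu(T)\delta_e)\bigr),\qquad h_t=h_t^\Gamma .
\]

\begin{theorem}\label{sharp}
Let $H$ be an IRS of $\Gamma$, let $t>0$ and let $g\in\Gamma$.\newline
1) We have
\[
\log h_t(g)\leq\Eb_H\log h_t(Hg)+\Eb_H\log h_t^H(e).
\]
2) If $T$ is symmetric and $\Pb_H(s\in H)\geq\theta$ for all $s\in T$, then
\[
\log h_t(g)\leq\Eb_H\log h_t(Hg)+\theta\log h_t^T(e).
\]
For every rational $\theta\in(0,1)$ there are ergodic examples where both are
equalities for $g=e$ and all $t>0$, and $h_t^T(e)<1$.
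\end{theorem}

For $g=e$, part 1) says that the return probability on a group is at most the
product of those on the quotient and on the subgroup, in geometric mean. Part 2)
is the deeper one, since the elements of $T$ need never lie in $H$
simultaneously.

For nonamenable $H$, the exponential lower bound on $R_n(H)$ holds a.s.\ for
all large $n$. One would like the same in Theorem \ref{main}. This is false.

\begin{theorem}\label{counter}
There are $\Gamma$, $\mu$, an infinite finitely generated $L\leq\Gamma$ and an
ergodic IRS $H$ that a.s.\ contains a conjugate of $L$, such that
\[
\liminf_{n\to\infty}\frac{\log R_n(H)}{\log(1/\Phi_L(n))}=0\quad\text{a.s.}
\]
\end{theorem}

The group in this example is infinitely generated. We do not know whether the
almost sure bound holds when $\mu$ has finite support. Note also that the
inequalities cannot be reversed in general: the lamp subgroup of
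$(\Z/2)\wr\Z$ is locally finite, and yet $\log R_n\asymp n^{1/3}$ for simple
random walk \cite{wreath}.\bigskip

\noindent\textbf{Theorems of Kesten type: earlier work and methods.} For
regular graphs, Theorem \ref{agvthm} was made quantitative in \cite{agv2}, and
Lyons and Peres \cite{lp} bounded the time that a random walk spends on short
cycles of an infinite Ramanujan graph. Fr\k{a}czyk \cite{fraczyk} proved a lower
bound on $\rho(\Gamma/H)/\rho(\Gamma)$ for arbitrary subgroups and deduced
Kesten's theorem for uniformly recurrent subgroups. The co-spectral radius of
equivalence relations is studied in \cite{afh}. These results compare
exponential rates. As far as we know, the subexponential range of Theorem
\ref{main} is new even for normal subgroups of nonamenable groups.

The idea of resampling the steps that become loops in $\Gamma/H$ is from
\cite{agv}. We combine it with Jensen's inequality along closed walks, as in
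\cite{agv2,fraczyk}. Two ingredients are added. First, the product of operator
norms used in \cite{agv} is replaced by H\"older's inequality for the von
Neumann trace. Trace inequalities have been applied to other comparisons of
return probabilities, for instance in \cite{psc,lyons}. Second, Lemma \ref{key}
takes us from $H$ to its normal closure. It is a relative of Shearer's entropy
inequality \cite{shearer}, in which the set of resampled coordinates depends on
the path.

\section{Preliminaries}

This section collects the two outside tools that we need. We write
$H^w=w^{-1}Hw$, so $Hws=Hw$ if and only if $s\in H^w$. The symbols $\Pb$ and
$\Eb$ refer to the random walk, which is always independent of $H$.

Let $\lambda$ be the left regular representation of $\Gamma$. For a finite
measure $\nu$ put $M(\nu)=\sum_g\nu(g)\lambda(g)$. Then
$\Vert M(\mu)\Vert=\rho(\Gamma)$. On the group von Neumann algebra, let
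$\tau(A)=\langle A\delta_e,\delta_e\rangle$ and
$\Vert A\Vert_p=\tau(|A|^p)^{1/p}$. These norms do not change when $A$ is
multiplied on either side by a unitary. H\"older's inequality \cite{fk} states
that $|\tau(A_1\cdots A_m)|\leq\prod_i\Vert A_i\Vert_{p_i}$ whenever
$p_i\geq1$ and $\sum_i1/p_i=1$.

\begin{lemma}\label{holder}
Let $X=g_0\xi_1g_1\cdots\xi_mg_m$, where the $g_i\in\Gamma$ are fixed and the
$\xi_i$ are independent with laws $\nu_i$. If $p_i\geq1$ and $\sum_i1/p_i=1$,
then for all $g$,
\[
\Pb(X=g)\leq\prod_{i=1}^m\Vert M(\nu_i)\Vert_{p_i}.
\]
In particular, if all $\nu_i$ are conjugates of one symmetric measure $\nu$ and
$m\geq2\ell$, then $\Pb(X=g)\leq\nu^{2\ell}(e)$.
\end{lemma}

\noindent\textbf{Proof. }The probability equals
$\tau(\lambda(g_0)M(\nu_1)\lambda(g_1)\cdots M(\nu_m)\lambda(g_mg^{-1}))$, so
H\"older's inequality applies. For the second claim take $p_i=m$. Since
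$\Vert M(\nu)\Vert\leq1$, we have
$\tau(|M(\nu)|^m)\leq\tau(M(\nu)^{2\ell})=\nu^{2\ell}(e)$. $\square$\bigskip

Put $F_L=-\log\Phi_L$. By the spectral theorem, $F_L$ is nondecreasing and
concave on the nonnegative integers, with $F_L(0)=0$. Also
$\Phi_L(n)\to1/|L|$. We use the following known facts about finitely generated
groups.

\begin{enumerate}
\item[(F1)] If $L\leq L'$, or if $L'$ has finite index in $L$, then
$\Phi_{L'}(n)\leq C\Phi_L(cn)$ for some $c,C>0$, whichever measures define the
two functions \cite{psc}. When $L$ is infinite, concavity then gives, for each
$a>0$, a constant $c'>0$ with $F_{L'}(an)\geq c'F_L(n)$ for large $n$.

\item[(F2)] $F_L(n)=o(n)$ if and only if $L$ is amenable \cite{kesten2}.

\item[(F3)] If the balls of radius $r$ in $L$ have at least $cr^D$ elements,
then $\Phi_L(n)=O(n^{-D/2})$. If $L$ has exponential growth, then
$F_L(n)\geq c'n^{1/3}$. See \cite[Section 14]{woess}. The first hypothesis
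holds when $L$ is virtually nilpotent of growth degree $D$. It holds for every
$D$ when $L$ is not virtually nilpotent, by Gromov's theorem in the form of
\cite{vdw}.

\item[(F4)] For $L=(\Z/2)\wr((\Z/2)\wr\Z)$ we have $F_L(n)\asymp n/\log^2n$
\cite{erschler}; see also \cite[Table 1]{bps}.
\end{enumerate}

\section{Hidden steps and the heat kernel}

The goal of this section is Theorem \ref{sharp}. Its key lemma does not need
invariance, and this will be useful later.

\begin{definition}
Let $T\subseteq\Gamma$. A random subgroup $H$ \emph{$\theta$-covers} $T$ if
$\Pb_H(s\in H^w)\geq\theta$ for all $s\in T$ and $w\in\Gamma$.

A \emph{$T$-product} is a random element $X=g_0\xi_1g_1\cdots\xi_mg_m$, where
the $g_i$ are fixed, the $\xi_i$ are independent, and each $\xi_i$ takes values
in a cyclic group $\langle s_i\rangle$ with $s_i\in T$.
\end{definition}

\begin{lemma}\label{key}
Suppose that $H$ $\theta$-covers $T$, that $X$ is a $T$-product and that
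$\Pb(X=g)>0$. Then
\[
\Eb_H\log\Pb(X\in Hg)\geq(1-\theta)\log\Pb(X=g).
\]
\end{lemma}

\noindent\textbf{Proof. }We use induction on $m$. For $m=0$ both sides vanish.
Let $m\geq1$, let $p$ be the law of $\xi_1$, and let $X_x$ be the $T$-product
obtained by substituting $x$ for $\xi_1$. Put
\[
a(x)=\Pb(X_x=g),\qquad b_H(x)=\Pb(X_x\in Hg),\qquad a=\Pb(X=g).
\]
Let $q(x)=p(x)a(x)/a$ be the law of $\xi_1$ given $X=g$. All sums below run
over the support of $q$. The relative entropy
\[
D=\sum_xq(x)\log\frac{q(x)}{p(x)}=\sum_xq(x)\log a(x)-\log a
\]
lies between $0$ and $-\log a$. For every $H$, Jensen's inequality gives
\[
\log\Pb(X\in Hg)\geq\log\sum_xq(x)\frac{p(x)b_H(x)}{q(x)}
\geq\sum_xq(x)\log b_H(x)-D .
\]
If $s_1\in H^{g_0}$, then $Hg_0x=Hg_0$ for all $x\in\langle s_1\rangle$. In
that case $b_H$ is constant on $\langle s_1\rangle$, and the inequality holds
without the term $-D$. This case has probability at least $\theta$. So by the
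induction hypothesis,
\begin{align*}
\Eb_H\log\Pb(X\in Hg)&\geq\sum_xq(x)\,\Eb_H\log b_H(x)-(1-\theta)D\\
&\geq(1-\theta)\Bigl(\sum_xq(x)\log a(x)-D\Bigr)=(1-\theta)\log a .
\quad\square
\end{align*}

\begin{lemma}\label{cond}
Suppose that $H$ $\theta$-covers $T$. Let $\mathcal F$ be generated by a
countable partition, and let $X$ be a random element which, conditionally on
$\mathcal F$, is a $T$-product. Assume $\Pb(X=g)>0$ and put
$\pi=\Pb(X=g\mid\mathcal F)$. Then
\[
\Eb_H\log\frac{\Pb(X\in Hg)}{\Pb(X=g)}\geq
\theta\,\Eb\left[\log\frac1\pi\Bigm|X=g\right].
\]
\end{lemma}

\noindent\textbf{Proof. }Let $\pi_H=\Pb(X\in Hg\mid\mathcal F)\geq\pi$. Then
\[
\frac{\Pb(X\in Hg)}{\Pb(X=g)}\geq\frac{\Eb[\pi_H;\,\pi>0]}{\Pb(X=g)}
=\Eb\left[\frac{\pi_H}{\pi}\Bigm|X=g\right].
\]
Take logarithms, apply Jensen's inequality and average over $H$. By Lemma
\ref{key}, $\Eb_H\log(\pi_H/\pi)\geq\theta\log(1/\pi)$ wherever $\pi>0$.
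$\square$\bigskip

\noindent\textbf{Proof of Theorem \ref{sharp}. }1) Fix $H$, and let $(X_r)$ be
the continuous time walk. Call a jump from $w$ to $ws$ \emph{hidden} if
$s\in H^w$, and \emph{visible} otherwise. Let $\mathcal S$ record the times and
the increments $a_1,\ldots,a_k$ of the visible jumps in $[0,t]$. A hidden jump
changes neither the coset $HX_r$ nor the subgroup $H^{X_r}$, so both are
determined by $\mathcal S$. The visible jumps cut $[0,t]$ into intervals of
lengths $t_0,\ldots,t_k$, on which $H^{X_r}$ takes values $H_0,\ldots,H_k$.

While $H^{X_r}=K$, hidden and visible jumps arrive as independent Poisson
processes with intensities $\mu|_K$ and $\mu|_{\Gamma\setminus K}$. So given
$\mathcal S$, we have $X_t=\xi_0a_1\xi_1\cdots a_k\xi_k$, where the $\xi_i$ are
independent with laws $h_{t_i}^{H_i}$. Now $M(h_u^K)=\exp(-u\Delta_K)$ with
$\Delta_K=\mu(K)-M(\mu|_K)$ self-adjoint. Hence
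\[
\Vert M(h_u^K)\Vert_{t/u}=\tau(\exp(-t\Delta_K))^{u/t}=h_t^K(e)^{u/t}.
\]
Put $f(K)=-\log h_t^K(e)\in[0,t]$ and $U=\frac1t\int_0^tf(H^{X_r})\,dr$. Lemma
\ref{holder} with exponents $t/t_i$ gives
\[
\Pb(X_t=g\mid\mathcal S)\leq\exp(-U)\,\mathbf 1(X_t\in Hg).
\]
Since $U$ is $\mathcal S$-measurable, $\Eb[\exp(U);\,X_t=g]\leq h_t(Hg)$. By
Jensen's inequality,
\[
\log h_t(Hg)-\log h_t(g)\geq\Eb[U\mid X_t=g].
\]
For each fixed path, invariance gives $\Eb_HU=\Eb_Hf(H)$. Averaging over $H$
proves 1).

2) By invariance, $H$ $\theta$-covers $T$. As $h_t^T$ is the $\ell^1$-limit of
$h_t^{T'}$ along finite symmetric sets $T'\uparrow T$, we may assume that $T$
is finite. Partition it into sets $T_i=\{s_i,s_i^{-1}\}$, $1\leq i\leq m$. For
even $n$ put $u=t/2n$ and
\[
\omega_n=h_u^{T_1}*\cdots*h_u^{T_m}*h_u^{T_m}*\cdots*h_u^{T_1}.
\]
This measure is symmetric. Let $Z_n$ be a product of $2n$ independent factors
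whose laws alternate between $h_{t/n}^{\Gamma\setminus T}$ and $\omega_n$.
Given the factors of the first kind, $Z_n$ is a $T$-product, and by Lemma
\ref{holder} it equals $g$ with probability at most $\omega_n^n(e)$.

By the Lie product formula in $\ell^1(\Gamma)$, the law of $Z_n$ tends to $h_t$
and $\omega_n^n$ tends to $h_t^T$. In particular $\Pb(Z_n=g)\to h_t(g)>0$. For
large $n$, Lemma \ref{cond} gives
\[
\Eb_H\log\frac{\Pb(Z_n\in Hg)}{\Pb(Z_n=g)}\geq-\theta\log\omega_n^n(e).
\]
The ratio on the left lies between $1$ and $1/\Pb(Z_n=g)$, so 2) follows by
bounded convergence.

For equality, write $\theta=j/d$. Take any nontrivial countable group $L_0$ and
let $\Gamma=L_0^d\rtimes\Z/d$, with $\Z/d$ permuting the factors cyclically. Let
$\mu$ be the average of $d$ copies of a symmetric generating measure on $L_0$,
one on each factor, and the uniform measure on $\Z/d$. Under $h_t$ the $d+1$
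coordinates are independent. Each of the first $d$ is trivial with the same
probability $z<1$. Let $T$ be the union of the $d$ factors, and let $H$ be the
product of $j$ cyclically consecutive factors in a uniform random position.
Then $h_t(H)/h_t(e)=z^{-j}$, $h_t^H(e)=z^j$ and $h_t^T(e)=z^d$. $\square$

\section{Normal closures and return probabilities}

We turn to discrete time and prove Theorem \ref{main} and Corollary
\ref{scales}. The support of $\mu$ may miss $H$ entirely, so we first group the
steps into blocks.

The supports of the measures $\mu^{2n}$ increase to a subgroup $\Gamma_0$ of
index at most $2$. Let $\nu_1,\ldots,\nu_m$ be finitely supported symmetric
probability measures on $\Gamma_0$ with $\nu_i(e)>0$, and put
\[
\omega=\nu_1*\cdots*\nu_m*\nu_m*\cdots*\nu_1 .
\]
There are an even $k\geq2$, a number $\delta\in(0,1)$ and a probability measure
$\sigma$ with $\mu^k=\delta\omega+(1-\delta)\sigma$. Write $2n=kq+r$ with
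$0\leq r<k$. We sample an element $X$ with law $\mu^{2n}$ as a product of $q$
independent \emph{blocks}, followed by an independent element with law $\mu^r$.

Each block is \emph{marked} with probability $\delta$. A marked block is a
product of $2m$ independent \emph{letters} with laws
$\nu_1,\ldots,\nu_m,\nu_m,\ldots,\nu_1$. An unmarked block has law $\sigma$.
Let $\mathcal F$ record the marks, the unmarked blocks and the final element.
A marked block is \emph{idle} if all its letters equal $e$. Let $I$ be the
number of idle blocks.

\begin{lemma}\label{idle}
There is $a>0$ such that $\Pb(I\geq an\mid X=e)\to1$ as $n\to\infty$.
\end{lemma}

\noindent\textbf{Proof. }Let $\rho=\rho(\Gamma)$, let $\beta>0$ be the
probability that a block is idle, and let $\alpha=\mu^k-\frac\beta2\delta_e$.
This is a symmetric nonnegative measure. For such a measure, the norm of
$M(\alpha)$ is the top of its spectrum, so
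$\Vert M(\alpha)\Vert=\rho^k-\beta/2$. Hence
\[
\Eb[2^{-I};\,X=e]=(\alpha^q*\mu^r)(e)\leq(\rho^k-\beta/2)^q .
\]
Since $\Pb(X=e)=\rho^{2n}\exp(o(n))$, we obtain
\[
\Pb(I<an\mid X=e)\leq2^{an}\left(1-\frac{\beta}{2\rho^k}\right)^{q}\exp(o(n)),
\]
which tends to $0$ for small $a$. $\square$\bigskip

In the next statement $L$ may be finite.

\begin{proposition}\label{own}
Let $L\leq\Gamma_0$ be finitely generated, and let $H$ be an IRS that a.s.\
contains a conjugate of $L$. For every $\varepsilon>0$ there is $c>0$ such that
for all large $n$,
\[
\Pb_H\left(R_n(H)\geq\frac1{2\Phi_L(cn)}\right)\geq1-\varepsilon .
\]
\end{proposition}

\noindent\textbf{Proof. }Choose conjugates $L_1,\ldots,L_m$ of $L$ such that
$H$ contains one of them with probability at least $1-\varepsilon/5$. Let
$\nu_i$ be the corresponding conjugates of the measure that defines $\Phi_L$.
Sample $X$ as above, take $a$ from Lemma \ref{idle}, and put
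$\ell=\lfloor an/2\rfloor$.

Fix $H$. Consider a letter with law $\nu_i$, and let $w$ be the product of
everything before it. Call the letter \emph{hidden} if $L_i\leq H^w$, and let
$J$ be the number of hidden letters. Changing the value of a hidden letter does
not change the coset $Hw$ of any partial product $w$. So it does not change
which letters are hidden.

Now condition on $\mathcal F$, on the positions of the hidden letters and on
the values of the other letters. Then $J$ and $HX$ are determined, and the
hidden letters are independent with their original laws. Lemma \ref{holder}
gives $\Pb(X=e,\ J\geq2\ell)\leq\Phi_L(\ell)\,\Pb(X\in H)$, that is,
\begin{equation}
R_n(H)\geq\frac{\Pb(J\geq2\ell\mid X=e)}{\Phi_L(\ell)}.\tag{A}
\end{equation}

Next fix an outcome of the walk with $I\geq an$, and let $H$ vary. An idle
block that starts at $w$ has at least two hidden letters if $H^w$ contains some
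$L_i$. By invariance, this fails with probability at most $\varepsilon/5$. By
Markov's inequality, with probability at least $1-2\varepsilon/5$ it holds for
at least half of the idle blocks, and then $J\geq I\geq2\ell$. With Lemma
\ref{idle} we get, for large $n$,
\[
\Eb_H\,\Pb(J<2\ell\mid X=e)\leq\varepsilon/2 .
\]
So the numerator in (A) is at least $1/2$ with probability at least
$1-\varepsilon$. $\square$

\begin{lemma}\label{parity}
Let $N$ and $N_0$ be the normal closures of the invariant random subgroups $H$
and $H\cap\Gamma_0$. Then $N/N_0$ is locally finite.
\end{lemma}

\noindent\textbf{Proof. }The image of $H$ in $\Gamma/N_0$ has order at most $2$
a.s. Suppose that $\Pb_H(s\in H)>0$ and that the image $\bar s$ of $s$ is
nontrivial. Then the image of $H$ equals $\{e,\bar s\}$ with positive
probability. Distinct conjugates of $\bar s$ give disjoint events of the same
probability. So $\bar s$ is an involution with finitely many conjugates. Such
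elements generate $N/N_0$. By Dietzmann's lemma \cite[14.5.7]{robinson},
finitely many torsion elements with finite conjugacy classes generate a finite
group. $\square$\bigskip

\noindent\textbf{Proof of Theorem \ref{main}. }For 1), apply Proposition
\ref{own} to $L\cap\Gamma_0$ and use (F1).

For 2), Lemma \ref{parity} shows that $L\cap N_0$ has finite index in $L$, so
it is finitely generated. It therefore lies in a group $L'$ generated by a
finite set $T=\{s_1,\ldots,s_m\}\subseteq\Gamma_0$ with
$\Pb_H(s_i\in H)\geq\theta$ for all $i$ and some $\theta>0$. Let $\nu_i$ be
uniform on $\{e,s_i,s_i^{-1}\}$ and sample $X$ as above. The measure $\omega$
generates $L'$, and we use it to define $\Phi_{L'}$. Take $a$ from Lemma
\ref{idle} and put $f_n=F_{L'}(an/2)$.

Given $\mathcal F$, the element $X$ is a $T$-product. When there are at least
$an$ marked blocks, Lemma \ref{holder} applied to these blocks gives
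$\Pb(X=e\mid\mathcal F)\leq\exp(-f_n)$. For large $n$, this event has
probability at least $1/2$ given $X=e$, by Lemma \ref{idle}. For such $n$,
Lemma \ref{cond} shows that every random subgroup $K$ that $(\theta/2)$-covers
$T$ satisfies
\begin{equation}
\Eb_K\log R_n(K)\geq\theta f_n/4 .\tag{B}
\end{equation}

Let $A$ be the event $\log R_n(H)<\theta f_n/4$, and suppose that
$\Pb_H(A)\geq1-\theta/2$. Then $\Pb_H(s\in H^w\mid A)\geq\theta/2$ for all
$s\in T$ and $w\in\Gamma$. So (B) applies to $H$ conditioned on $A$, which
contradicts the definition of $A$. Thus
\[
\Pb_H\left(\log R_n(H)\geq\theta f_n/4\right)>\theta/2 .
\]
Finally, two applications of (F1) give $f_n\geq c'F_L(n)$ for large $n$.
$\square$\bigskip

\noindent\textbf{Proof of Corollary \ref{scales}. }If each of a sequence of
events has probability at least $p$, then with probability at least $p$
infinitely many of them occur. So Theorem \ref{main}, part 2), shows that for
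every infinite finitely generated $L\leq N$,
\begin{equation}
\limsup_{n\to\infty}\frac{\log R_n(H)}{F_L(n)}>0
\quad\text{with positive probability.}\tag{C}
\end{equation}
By (F3), this proves 3) and the statement about $N$ in 2).

There are countably many finitely generated subgroups $L$. Conditioning $H$ to
contain a conjugate of a given $L$, when this has positive probability, yields
an IRS. So Theorem \ref{main}, part 1), and (F3) prove the bound on the growth
degree in 2).

In the same way, Proposition \ref{own} shows that a.s.\
$\limsup R_n(H)\geq|L|/2$ for all finitely generated $L\leq H\cap\Gamma_0$.
Hence $R_n(H)$ is a.s.\ unbounded on the event that $H$ is infinite. Conversely,
$\mu^{2n}(g)\leq\mu^{2n}(e)$ by the Cauchy--Schwarz inequality, so
$R_n(H)\leq|H|$. This proves 1).

For 4), if $\log R_n(H)=o(n)$ a.s., then (C) and (F2) show that all finitely
generated subgroups of $N$ are amenable, and so $N$ is amenable. If $N$ is
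amenable, then so is $H$ a.s. If $H$ is amenable, then $\ell^2(\Gamma/H)$ is
weakly contained in the regular representation. Hence
$\mu^{2n}(H)\leq\rho(\Gamma)^{2n}$ and $\log R_n(H)=o(n)$. $\square$

\section{Almost sure bounds and wreath products}

It remains to prove Theorem \ref{counter}. We build finite groups on which the
walk conditioned to return is trapped in different subgroups at different
times. Then we choose $H$ so that, infinitely often, one of these traps nearly
avoids it. Expressing return probabilities on wreath products through the range
and the local times of the base walk is standard; see \cite{wreath}.

Let $V=K_1\times\cdots\times K_m$ be a product of cyclic groups of orders
$k_j$, and let $w_1,\ldots,w_m>0$. Join two points of $V$ that differ only in
coordinate $j$ by an edge of \emph{direction} $j$ and weight $w_j$. For
nonempty $W\subseteq V$, let $a(W)$ be the largest eigenvalue of the weighted
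adjacency matrix restricted to $W$, and put
\[
v_j(W)=|W|-2a(W)/w_j .
\]
Note that $v_j(K_j)=2-k_j$.

\begin{lemma}\label{lines}
For all $m$ and $b\geq3$, the weights and the orders can be chosen so that $b$
divides each $k_j$, and $v_j(W)\geq v_j(K_j)+1/2$ whenever $W$ is not a coset
of $K_j$.
\end{lemma}

\noindent\textbf{Proof. }Choose $w_1,k_1,w_2,k_2,\ldots$ in this order. We
require $w_l\leq w_j/(8k_j)$ for $l>j$, and we take $k_j$ large in terms of
$\Lambda=\sum_{i<j}w_ik_i/w_j$. Fix $j$, write $k=k_j$ and rescale so that
$w_j=1$. On $W$, the edges of directions below $j$ form an operator of norm at
most $\Lambda$. Those of directions above $j$ form one of norm at most
$|W|/(8k)$.

Let $W_0$ be a largest intersection of $W$ with a coset of $K_j$. Put $u=|W_0|$,
$W_1=W\setminus W_0$ and $z=|W_1|+k-u$. The integer $z\geq0$ vanishes only when
$W$ is a coset, and
\begin{equation}
v_j(W)-v_j(K_j)=z-2\bigl(a(W)-(u-1)\bigr).\tag{D}
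\end{equation}
Suppose that this is less than $1/2$. We have
$a(W)\leq u-1+\Lambda+|W|/(8k)$ and $|W|\leq k+z$, so $z\leq1+3\Lambda$. For
large $k$ it follows that $|W|\leq2k$.

Split the matrix according to $W=W_0\cup W_1$. The block on $W_0$ has top
eigenvalue $u-1\geq k-z-1$. The block on $W_1$ has norm at most $z+\Lambda+1$.
The off-diagonal block has no edges of direction $j$, so its norm is at most
$\Lambda+1$. Therefore, for large $k$,
\[
a(W)\leq u-1+\frac{(\Lambda+1)^2}{k-2z-\Lambda-2}\leq u-1+\frac14 .
\]
Now (D) gives $z<1$, so $W$ is a coset of $K_j$. $\square$

\begin{lemma}\label{traps}
Let $V$ be as in Lemma \ref{lines} and let $\eta>0$. There are
$t_1,\ldots,t_m,\delta>0$ such that for every large integer $q$, the group
$(\Z/q)\wr V$ carries a symmetric generating probability measure $\sigma$ with
$\sigma(e)\geq1-\eta$ and the following property.

Let $n=\lfloor t_j\log q\rfloor$, and let $D\subseteq K_j$ have $k_j/b$
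elements. Condition the $\sigma$-walk to be at $e$ at time $2n$. Then with
probability at least $1-\exp(-\delta n)$, its projection to $V$ stays in $K_j$
and lies in $D$ at no more than $4n/b$ of the times $0,\ldots,2n-1$.
\end{lemma}

\noindent\textbf{Proof. }Let $d=\sum_jw_j(k_j-1)$ and let $\gamma>0$ be small,
with $\gamma d\leq\min(\eta,1/2)$. A $\sigma$-step does nothing with
probability $1-\gamma d$. Otherwise it randomizes the current lamp uniformly,
moves along an edge chosen in proportion to its weight, and randomizes the new
lamp. Given a closed projected path with range $W$, all lamps end up trivial
with probability $q^{-|W|}$ if $|W|\geq2$, and with probability $1$ if
$W=\{0\}$.

Put $\kappa(W)=1-\gamma d+\gamma a(W)$. The projected path is closed and stays
in $W$ with probability at most $\kappa(W)^{2n}$. For $W=K_j$ this probability
is at least $\kappa(K_j)^{2n}/k_j$, by transitivity and since $2n$ is even.
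Take $t_j=1/(\gamma w_j)$. Then
\[
q^{-|W|}\kappa(W)^{2n}\asymp q^{-v_j(W)-2d/w_j+O(\gamma)},
\]
where the implied constants depend only on $V$ and the weights. For $W=\{0\}$
the lamp factor is absent, which replaces $v_j(W)$ by $0\geq v_j(K_j)+1/2$. So
by Lemma \ref{lines} we can fix $\gamma$ so small that the conditioned walk has
range $K_j$ with probability $1-O(q^{-1/4})$.

Consider the projected walk conditioned only to stay in $K_j$. It is a
symmetric irreducible walk on $K_j$ that does not depend on $q$. The
probability that it spends more than a $2/b$ fraction of its time in $D$ is
therefore exponentially small in $n$. All closed paths with range $K_j$ have
the same lamp factor. So for the walk conditioned to return, the probability of
having range $K_j$ and too many visits to $D$ is at most $k_j$ times as large.
$\square$\bigskip

\noindent\textbf{Proof of Theorem \ref{counter}. }Let $L$ be the group in (F4),
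let $\nu$ be the measure defining $\Phi_L$, and write $F=F_L$. By concavity and
(F4), there is a constant $C$ such that for every $u\geq1$ and $\varepsilon>0$,
and all $n$ large in terms of these,
\begin{equation}
\ell_1+\cdots+\ell_u\leq\varepsilon n\quad\Longrightarrow\quad
\sum_iF(\ell_i)\leq uF(\lceil\varepsilon n/u\rceil)\leq C\varepsilon F(n).
\tag{E}
\end{equation}

\emph{The group.} For $b\geq3$ let $m_b=\lceil b\log(b\log^2b)\rceil$, and take
$V_b=\prod_{j\leq m_b}K_{b,j}$ from Lemma \ref{lines}. We choose
$\eta_b\leq2^{-b}$ and then $q_b$, by induction on $b$. Lemma \ref{traps} gives
$\delta_b$, which does not depend on $q_b$, a measure $\sigma_b$ on
$Q_b=(\Z/q_b)\wr V_b$, and times $n_{b,j}$. Take $q_b$ so large that each
$n=n_{b,j}$ is at least $b$, satisfies (E) for $u=|V_3\times\cdots\times V_b|$
and $\varepsilon\in\{2,4/b\}$, and satisfies
\[
4\exp(2CF(n)-\delta_bn)\leq1 .
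\]
Take the later $\eta_{b'}$ so small that
$4n\sum_{b'>b}\eta_{b'}\leq\exp(-\delta_bn)$ for these $n$.

The group $Q=\bigoplus_bQ_b$ acts on $Y=\bigoplus_bV_b$ by translations. Since
$\sum\eta_b<\infty$, the product $\sigma$ of the $\sigma_b$ is a probability
measure on $Q$. Let
\[
\Gamma=\Bigl(\bigoplus_{y\in Y}L\Bigr)\rtimes Q,\qquad\mu=\nu*\sigma*\nu,
\]
where $\nu$ lives on the copy of $L$ at $0$. This measure is symmetric and
generating.

\emph{The subgroup.} Fix a subset of density $1/b$ in each $K_{b,j}$. Translate
these subsets by the coordinates of a Haar random element of $\prod_bV_b$, and
call the results $D_{b,j}$. Put
\[
B_b=\prod_j(K_{b,j}\setminus D_{b,j}),\qquad
A=\{y\in Y: y_b\notin B_b\text{ for all }b\},\qquad H=\bigoplus_{y\in A}L .
\]
The dense subgroup $Y$ acts ergodically on $\prod_bV_b$, so $H$ is an ergodic
IRS. The probabilities
\[
\Pb_H(0\in B_b)=(1-1/b)^{m_b}\asymp\frac1{b\log^2b}
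\]
are summable, and $B_b\neq V_b$. Hence $A$ is a.s.\ nonempty, and $H$ contains
a conjugate of $L$.

Let $E_b$ be the event that $0\in D_{b,j}$ for exactly one $j$. These events
are independent, and
\[
\Pb_H(E_b)=\frac{m_b}{b}(1-1/b)^{m_b-1}\asymp\frac1{b\log b}.
\]
So a.s.\ infinitely many of them occur.

\emph{The estimate.} Suppose that $E_b$ occurs with index $j$, and let
$n=n_{b,j}$. Let $\Pb^*$ and $\Eb^*$ refer to the $\sigma$-walk conditioned to
be at $e$ at time $2n$. Its coordinates remain independent. Let $\ell_y$ count
the times in $\{0,\ldots,2n-1\}$ at which its projection to $Y$ equals $y$. The
copy of $L$ at $y$ receives $2\ell_y$ independent $\nu$-steps, so
\begin{equation}
R_n(H)=\frac{\Eb^*\exp\bigl(-\sum_{y\notin A}F(\ell_y)\bigr)}
{\Eb^*\exp\bigl(-\sum_{y\in Y}F(\ell_y)\bigr)}.\tag{G}
\end{equation}

Let $G$ be the event that no coordinate $b'>b$ moves, and that coordinate $b$
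behaves as in Lemma \ref{traps} with $D=D_{b,j}$. Before conditioning, some
later coordinate moves with probability at most $\exp(-\delta_bn)/2$. If none
moves, then they all return. Hence
\[
\Pb^*(G^c)\leq2\exp(-\delta_bn)\leq1/2 .
\]
By the definition of $E_b$, every point of $K_{b,j}\setminus D_{b,j}$ lies in
$B_b$. So on $G$ the walk makes at most $4n/b$ visits to $A$, and (E) gives
\[
\sum_{y\in A}F(\ell_y)\leq4CF(n)/b,\qquad\sum_{y\in Y}F(\ell_y)\leq2CF(n).
\]
In particular the denominator of (G) is at least $\exp(-2CF(n))/2$. Splitting
the numerator according to $G$, we get
\[
R_n(H)\leq\exp(4CF(n)/b)+4\exp(2CF(n)-\delta_bn)\leq2\exp(4CF(n)/b).
\]
Almost surely this holds for infinitely many $b$, each with some $n\geq b$.
Therefore $\liminf_n\log R_n(H)/F(n)=0$. $\square$

\begin{thebibliography}{99}

\bibitem{afh} M. Ab\'ert, M. Fr\k{a}czyk and B. Hayes, Co-spectral radius for
countable equivalence relations, arXiv:2205.06692.

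\bibitem{agv} M. Ab\'ert, Y. Glasner and B. Vir\'ag, Kesten's theorem for
invariant random subgroups, Duke Math. J. 163 (2014), 465--488.

\bibitem{agv2} M. Ab\'ert, Y. Glasner and B. Vir\'ag, The measurable Kesten
theorem, Ann. Probab. 44 (2016), 1601--1646.

\bibitem{bdl} U. Bader, B. Duchesne and J. L\'ecureux, Amenable invariant
random subgroups, with an appendix by P. Wesolek, Israel J. Math. 213 (2016),
399--422.

\bibitem{bps} A. Bendikov, C. Pittet and R. Sauer, Spectral distribution and
$L^2$-isoperimetric profile of Laplace operators on groups, Math. Ann. 354
(2012), 43--72.

\bibitem{shearer} F. Chung, R. Graham, P. Frankl and J. Shearer, Some
intersection theorems for ordered sets and graphs, J. Combin. Theory Ser. A 43
(1986), 23--37.

\bibitem{vdw} L. van den Dries and A. Wilkie, Gromov's theorem on groups of
polynomial growth and elementary logic, J. Algebra 89 (1984), 349--374.

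\bibitem{erschler} A. Erschler, Isoperimetry for wreath products of Markov
chains and multiplicity of selfintersections of random walks, Probab. Theory
Related Fields 136 (2006), 560--586.

\bibitem{fk} T. Fack and H. Kosaki, Generalized $s$-numbers of
$\tau$-measurable operators, Pacific J. Math. 123 (1986), 269--300.

\bibitem{fraczyk} M. Fr\k{a}czyk, Kesten's theorem for uniformly recurrent
subgroups, Ergodic Theory Dynam. Systems 40 (2020), 2778--2787.

\bibitem{kesten1} H. Kesten, Symmetric random walks on groups, Trans. Amer.
Math. Soc. 92 (1959), 336--354.

\bibitem{kesten2} H. Kesten, Full Banach mean values on countable groups, Math.
Scand. 7 (1959), 146--156.

\bibitem{lyons} R. Lyons, Monotonicity of average return probabilities for
random walks in random environments, arXiv:1705.07451.

\bibitem{lp} R. Lyons and Y. Peres, Cycle density in infinite Ramanujan graphs,
Ann. Probab. 43 (2015), 3337--3358.

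\bibitem{psc} C. Pittet and L. Saloff-Coste, On the stability of the behavior
of random walks on groups, J. Geom. Anal. 10 (2000), 713--737.

\bibitem{wreath} C. Pittet and L. Saloff-Coste, On random walks on wreath
products, Ann. Probab. 30 (2002), 948--977.

\bibitem{robinson} D. Robinson, A Course in the Theory of Groups, second
edition, Springer, 1996.

\bibitem{woess} W. Woess, Random Walks on Infinite Graphs and Groups, Cambridge
University Press, 2000.

\end{thebibliography}

\end{document}
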